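\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Ind}{\mathsf{I}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}

\title[Torsion for planar graphs and honeycombs]{Torsion in the
Matching Complexes of Planar Graphs and Honeycombs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeli\'c Milutinovi\'c, Jenne, McDonough, and Vega asked whether the
matching complex of an $r\times s\times t$ honeycomb graph can have
torsion in its homology. We show that it has $3$-torsion whenever $r$,
$s$, and $t$ are sufficiently large. We also show that every finite
abelian group of odd order is a direct summand of the homology of the
matching complex of some planar bipartite graph of maximum degree
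three. Both results rest on a planar graph on $14$ vertices that
imitates an edge with three endpoints once $2$ is inverted.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are simple, and they are finite except for the
hexagonal lattice and some of its subgraphs. The \emph{matching
complex} $\M(G)$ of a graph or hypergraph $G$ consists of all sets of
pairwise disjoint edges. The \emph{independence complex} $\Ind(G)$ of a
graph consists of all sets of pairwise nonadjacent vertices. The
\emph{honeycomb graph} $G_{r,s,t}$ is the part of the hexagonal lattice
formed by a hexagonal array of cells with $r,s,t,r,s,t$ cells along its
six sides.

Torsion is common in the matching complexes of complete and complete
bipartite graphs \cite{Bouc,Five,ShWa}. For planar graphs, the known
results point the other way. Up to homotopy, one gets a point or a
wedge of spheres for paths and cycles \cite{Kozlov}, for forests
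\cite{MT}, and for ladders and polygonal line tilings
\cite{Mats1,Mats2}. The following theorem covers all these cases.

\begin{theorem}[Bayer, Jeli\'c Milutinovi\'c, and Vega \cite{BJV}]
The matching complex of an outerplanar graph with at least one edge is
contractible or homotopy equivalent to a wedge of spheres.
\end{theorem}

The same authors conjectured that this holds for all planar graphs.
Earlier, Jeli\'c Milutinovi\'c, Jenne, McDonough, and Vega \cite{JJMV}
had given connectivity bounds for $\M(G_{r,s,t})$ and asked whether its
homology contains torsion. Our main result answers their question.

\begin{theorem}\label{main-thm}
There is a constant $c>0$ such that, for all sufficiently large $n$ and
all $r,s,t\ge n$, some group $\tilde H_d(\M(G_{r,s,t});\ZZ)$ contains an
elementary abelian $3$-group of rank at least $2^{cn^2}$.
\end{theorem}

For planar graphs in general we can prescribe the odd torsion. Write
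$\Lambda=\ZZ[1/2]$.

\begin{theorem}\label{planar-thm}
For every finite simplicial complex $\Delta$, there are a planar graph
$G$ with all degrees equal to two or three and an integer $k$ such that
$\tilde H_d(\Delta;\Lambda)$ is a direct summand of
$\tilde H_{d+k}(\M(G);\Lambda)$ for all $d$. One may take $G$ to be
bipartite and of arbitrarily large girth. In particular, every finite
abelian group of odd order is a direct summand of
$\tilde H_d(\M(G);\ZZ)$ for some $d$ and some such $G$.
\end{theorem}

Planar independence complexes are known to realize all homotopy types
up to suspension; see Skwarski \cite{Skw} and Barmak \cite{Barmak}. This
reduces Theorem~\ref{planar-thm} to the task of replacing an edge with
three endpoints by an ordinary planar graph. We do so by means of two
chain maps whose composition is invertible over $\Lambda$. Jonsson
\cite{Five} used such a pair of maps to find $5$-torsion for $K_{14}$.
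His maps come from interchanging vertices with the same neighbors. That
construction is not available for our task, because $K_{2,3}$ has no
plane drawing with its three vertices of degree two on one face. Our
factor $2$ is instead the determinant of the incidence matrix of an odd
cycle.

To deduce Theorem~\ref{main-thm}, we draw a subdivision of the resulting
graph in the honeycomb and partition the remaining vertices into short
paths and cycles. We multiply a torsion class by one homology class for
each piece, and we use a theorem of Bouc to see that the product is
nonzero.

Section~\ref{local-sec} collects some known operations.
Theorem~\ref{planar-thm} is proved in Section~\ref{planar-sec} and
Theorem~\ref{main-thm} in Section~\ref{honey-sec}.
Section~\ref{further-sec} lists what remains open.

\section{Local operations on chain complexes}\label{local-sec}

Let $C(G)$ be the reduced chain complex of $\M(G)$, graded by the number
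of edges in a matching. Its homology is
$H_d(G)=\tilde H_{d-1}(\M(G))$. Coefficients are integers unless
specified. We write oriented matchings as exterior products, omitting
the wedge sign.

For an edge $e=uv$, every chain has the form $a+eb$, where $a$ and $b$
do not involve $e$. The map $\iota_e(a+eb)=b$ is a surjection
$C(G)\to C(G-u-v)$ that anticommutes with $\partial$ and has kernel
$C(G-e)$.

A \emph{triple} is a path $u,v,w$ on three vertices. Its \emph{cycle} is
the element $uv-vw$ of $C_1(G)$. Let $P_n$ be the path on $n$ vertices.
By Kozlov \cite{Kozlov}, $C(P_n)$ is acyclic if $n\equiv2\pmod 3$.
Otherwise its homology is $\ZZ$, in degree $\lfloor n/3\rfloor$. In the
latter case, any product of the cycles of $\lfloor n/3\rfloor$ disjoint
triples is a generator, since some maximal matching appears in it with
coefficient $\pm1$.

\begin{lemma}\label{ring-lem}
Let $e$ be an edge of a cycle graph $R$ on $3k+2$ vertices. Then
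$\iota_e:C(R)\to C(P_{3k})$ induces an isomorphism in homology, and every
cycle in $C(P_{3k})$ is the image of a cycle.
\end{lemma}

\begin{proof}
The map is onto, and its kernel $C(P_{3k+2})$ is acyclic.
\end{proof}

The next two lemmas are versions of reductions found in
\cite{Adam,Barmak,Csorba,Skw}; we include short proofs. Suppose that
removing the vertices $x,y$ and all their neighbors from $G$ leaves an
isolated vertex $w$. Then adding or deleting the edge $xy$ does not
affect the homology of $\Ind(G)$, because the relative chain complex is
a shifted chain complex of a cone. We call $w$ a \emph{witness} for this
move.

\begin{lemma}\label{split-lem}
Form $G'$ from $G$ by replacing a vertex $v$ with a path $a,b,c,d$ and
reattaching each edge at $v$ to either $a$ or $d$. Then
\[
\tilde H_{i+1}(\Ind(G'))\cong\tilde H_i(\Ind(G))
\quad\text{and}\quad H_{i+1}(G')\cong H_i(G).
\]
In particular, this holds if $G'$ is obtained by inserting three new
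vertices into an edge.
\end{lemma}

\begin{proof}
For each neighbor $x\ne c$ of $d$, add $ax$ with witness $c$, and then
delete $dx$ with witness $b$. Finally delete $ab$ with witness $d$. The
result is $G\sqcup P_3$, and $\Ind(P_3)\simeq S^0$. This proves the
first formula.

The matchings of $G'$ containing neither $ab$ nor $cd$ form a cone with
apex $bc$. Put $F=G'-b-c$. Up to signs and a shift by one, the quotient
by this cone is the mapping cone of the injection
\[
C(F-a-d)\longrightarrow C(F-a)\oplus C(F-d),\qquad x\mapsto(x,-x).
\]
The cokernel of this injection is $C(G)$.
\end{proof}

\begin{lemma}\label{cross-lem}
Let $c_1c_3$ and $c_2c_4$ be disjoint edges of $G$. Form $G'$ by deleting
them, adding vertices $w,m_1,\dots,m_4$, and joining $m_i$ to $w$,
$c_i$, and $c_{i+1}$, with indices modulo $4$. Then
$\tilde H_{i+1}(\Ind(G'))\cong\tilde H_i(\Ind(G))$.
\end{lemma}

\begin{proof}
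Add $c_1c_3$ and $c_2c_4$ to $G'$, with witness $w$. Then delete
\[
c_1m_1,\ c_3m_2,\ c_3m_3,\ c_1m_4,\ c_2m_1,\ c_2m_2,\ c_4m_3,\ c_4m_4
\]
in this order, with witnesses $m_2,m_1,m_4,m_3,m_3,m_1,m_1,m_1$. The
result is $G\sqcup K_{1,4}$, and $\Ind(K_{1,4})\simeq S^0$.
\end{proof}

\section{Detecting odd torsion for planar graphs}\label{planar-sec}

Let $R$ be the cycle graph on $\ZZ/11\ZZ$, with edges $e_i=\{i,i+1\}$.
Form $Q$ by adding three \emph{terminals} $h_1,h_2,h_3$ and joining
\[
h_1\text{ to }0,1,2,\qquad h_2\text{ to }3,4,5,\qquad
h_3\text{ to }6,7,8.
\]
The graph $Q$ can be drawn in a disc with its terminals on the boundary.
We call the nine new edges \emph{spokes} and write $s_i$ for the spoke
at $i$. Let $C'$ be the subcomplex of $C(Q)$ spanned by the matchings
with at most two spokes.

Put $t_i=e_i-e_{i+1}$. We will use the relation
\begin{equation}\label{slide-eq}
t_i+t_{i+1}=\partial(e_{i+2}e_i),
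\end{equation}
which says that moving a triple one step onto a free vertex changes the
sign of its homology class.

\begin{lemma}\label{two-lem}
The inclusion $C(R)\to C'$ induces an isomorphism in homology with
coefficients in $\Lambda$.
\end{lemma}

\begin{proof}
The matchings with one spoke span a subcomplex of $C'/C(R)$. Since
$R-i\cong P_{10}$, its homology is concentrated in degree $4$ and has the
basis
\[
x_i=s_ig_i\quad(0\le i\le8),\qquad\text{where }
g_i=t_{i+2}t_{i+5}t_{i+8}.
\]
The quotient by this subcomplex is a direct sum of shifted complexes
$C(R-i-j)$, one for each pair $i<j$ of vertices joined to different
terminals. The graph $R-i-j$ consists of two paths, possibly empty, with
nine vertices in total. Hence there is homology only if both numbers of
vertices are divisible by three, that is, if $j-i\equiv1\pmod3$. These
pairs are the edges of the cycle
\begin{equation}\label{nine-eq}
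0,\ 4,\ 8,\ 1,\ 5,\ 6,\ 2,\ 3,\ 7,\ 0.
\end{equation}
Each of them contributes one generator $s_is_jz$ in degree $5$. Here $z$
is the product of the three cycles $t_a$ whose triples partition
$R-i-j$, taken in cyclic order. A cyclic permutation of the factors does
not change $z$.

Suppose that $p$ of these triples lie between $i$ and $j$. By
\eqref{slide-eq}, the cycle $z$ is homologous to $(-1)^pg_i$ in $C(R-i)$
and to $(-1)^{3-p}g_j$ in $C(R-j)$. The connecting homomorphism therefore
sends $s_is_jz$ to the class
\[
s_jz-s_iz=(-1)^{p+1}(x_i+x_j).
\]
Up to the signs of its columns, its matrix is the unsigned incidence
matrix of the cycle \eqref{nine-eq}. This cycle has length nine, so the
determinant is $\pm2$. Thus $(C'/C(R))\otimes\Lambda$ is acyclic.
\end{proof}

\begin{lemma}\label{three-lem}
A generator $\rho$ of $H_4(R)\cong\ZZ$ is a boundary in $C(Q)$.
\end{lemma}

\begin{proof}
Put $z^+=t_2t_5t_8$ and $z^-=t_1t_4t_7$. Three applications of
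\eqref{slide-eq} give $z^++z^-=\partial w$ for some $w\in C_4(R-0)$. Then
\[
\rho=w-e_0z^+-e_{10}z^-
\]
is a cycle with $\iota_{e_0}\rho=-z^+$, so it is a generator by
Lemma~\ref{ring-lem}. We have
\[
\rho-\partial(s_0w)=(s_0-e_0)\,t_2t_5t_8+(s_0-e_{10})\,t_1t_4t_7.
\]
The cycle $t_5$ is a boundary on the path $h_2,5,6,7,h_3$, because
$C(P_5)$ is acyclic. The other factors of the first product are cycles
avoiding this path, so that product is a boundary. The same argument
applies to the second product, with $t_4$ and the path $h_2,4,5,6,h_3$.
\end{proof}

\begin{theorem}\label{replace-thm}
Let $T$ be an edge with three vertices in a hypergraph $G$. Form $G'$ by
deleting $T$ and attaching a copy of $Q$ whose terminals are the
vertices of $T$. Then $H_d(G;\Lambda)$ is a direct summand of
$H_{d+4}(G';\Lambda)$.
\end{theorem}

\begin{proof}
We work over $\Lambda$. By Lemma~\ref{three-lem}, there is a chain
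$y\in C_5(Q)$ with $\partial y=\rho$. By Lemma~\ref{two-lem}, there is a
cocycle $\gamma$ of degree $4$ on $C'$ with $\gamma(\rho)=1$. Extend
$\gamma$ by zero to all other matchings of $Q$. For a matching $g$ of
$Q$, we then have $\gamma(\partial g)=0$ unless $g$ has five edges and
covers all three terminals.

Below, $a$ and $b$ denote chains in the edges of $G$ other than $T$.
Define
\begin{align*}
\varphi&:C(G)\to C(G'),&\varphi(a+Tb)&=\rho a+yb,\\
\pi&:C(G')\to C(G),&\pi(ga)&=\gamma(g)\,a+\gamma(\partial g)\,Ta.
\end{align*}
The product $yb$ is defined because $b$ avoids the terminals. Likewise,
$a$ avoids the terminals whenever $\gamma(\partial g)\neq0$. We have
\[
\partial\varphi(a+Tb)=\rho\,\partial a+\rho b-y\,\partial b
=\varphi\partial(a+Tb)
\]
and
\[
\partial\pi(ga)=\gamma(g)\,\partial a
+\gamma(\partial g)(a-T\,\partial a)=\pi\partial(ga).
\]
Hence $\varphi$ and $\pi$ are chain maps. Since
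$\gamma(\rho)=\gamma(\partial y)=1$, the composition $\pi\circ\varphi$ is
the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar-thm}]
After suspending $\Delta$ and subdividing it barycentrically a few times,
we may assume that $\Delta=\Ind(F)$ for a graph $F$ of minimum degree at
least two; take $F$ to be the complement of the $1$-skeleton. Draw $F$ in
the plane with simple crossings. Insert vertices into the edges, three
at a time, until the edges involved in crossings are pairwise disjoint
and each is crossed once. Remove the crossings using
Lemma~\ref{cross-lem}. Then use Lemma~\ref{split-lem} repeatedly to split
off two consecutive edges from a vertex of degree greater than three.
These steps only shift the homology of $\Ind(F)$, so we may assume that
$F$ is a plane graph with all degrees equal to two or three.

Define a hypergraph whose vertices are the midpoints of the edges of
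$F$. For each vertex $v$ of $F$, it has one edge, consisting of the
midpoints of the edges at $v$. Its matching complex is $\Ind(F)$. Apply
Theorem~\ref{replace-thm} to each edge of size three, drawing the copy of
$Q$ in a neighborhood of the three half-edges at $v$. We obtain a planar
graph of minimum degree at least two with the required direct summands.

By the second formula in Lemma~\ref{split-lem}, we may again split
vertices until all degrees are two or three. We may also replace every
edge with a path of length $6j+4$, which makes the graph bipartite and
its girth as large as we like. For the last statement, choose $\Delta$
with the given group as its first homology, and note that inverting $2$
does not alter the odd torsion.
\end{proof}

\section{Detecting $3$-torsion for honeycomb graphs}\label{honey-sec}

We use the following result; see also Shareshian and Wachs \cite{ShWa}.

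\begin{theorem}[Bouc \cite{Bouc}]\label{bouc-thm}
For $k\ge2$, the group $H_k(K_{3k+1})$ has order three and is generated
by the product of the cycles of any $k$ disjoint triples.
\end{theorem}

Consequently, if the vertex set of a graph $B$ is partitioned into $k$
triples, then the product of their cycles is nonzero in
$H_k(B;\ZZ/3\ZZ)$. To see this, add two more triples and regard the
result as a subgraph of $K_{3k+7}$.

From now on, a triple may have one of its two ends \emph{marked}. A
\emph{ring} is a cycle on $14$ vertices, divided into one edge, its
\emph{root}, and four triples. A \emph{tile} is a triple or a ring; tiles
need not be induced subgraphs. The \emph{chosen edges} of a family of
tiles are the roots and, in each triple with a mark, the edge that avoids
the mark. A vertex is \emph{covered} if it lies on a chosen edge.

Let $F$ be an induced subgraph of $G$. A partition of $V(G)\setminus V(F)$
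into tiles is \emph{admissible} if every neighbor of a marked vertex is
covered, and so is every vertex outside $F$ with a neighbor in $F$. The
next proposition combines Theorem~\ref{bouc-thm} with the method of
detecting a product of $0$-spheres by a maximal face, as used for
lattices in \cite{Special,Cycles}.

\begin{proposition}\label{tile-prop}
Suppose that there is an admissible partition. If $(\ZZ/3\ZZ)^m$ is a
direct summand of $H_d(F)$, then it embeds in a homology group of
$\M(G)$.
\end{proposition}

\begin{proof}
For each ring with root $e$, use Lemma~\ref{ring-lem} to choose a cycle
whose image under $\iota_e$ is the product of the cycles of its four
triples. Let $z$ be the product of the cycles of all tiles.
Multiplication by $z$ maps $H_d(F)$ to a homology group of $\M(G)$.

Let $\iota$ be the composition of the maps $\iota_e$ over all chosen
edges. By admissibility, removing the covered vertices from $G$ leaves
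the disjoint union of $F$, the isolated marked vertices, and a graph $B$
that is partitioned into the unmarked triples. For a cycle $\tau$ in
$C(F)$, we have $\iota(\tau z)=\pm\tau u$, where $u$ is the product of
the cycles of the unmarked triples. The class of $u$ is nonzero in
$H_*(B;\ZZ/3\ZZ)$. If $\tau$ represents a nonzero element of the given
summand, then it is nonzero in $H_d(F;\ZZ/3\ZZ)$. By the K\"unneth
formula, $\tau u$ is not a boundary modulo $3$. Hence $\tau z$ is not a
boundary.
\end{proof}

We now construct an admissible partition. Represent the hexagonal
lattice $\LL$ on the vertex set $\ZZ^2$, joining $(x,y)$ to $(x+1,y)$
always and to $(x,y+1)$ when $x+y$ is even. Angles and rotations refer to
the usual drawing with regular hexagons. Put $\xi=x+5y$. A vertex with
value $\xi$ has two neighbors with values $\xi\pm1$. Its third neighbor
has value $\xi+5$ if $\xi$ is even and $\xi-5$ if $\xi$ is odd.

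The vertices with $-6\le\xi\le-1$ induce an infinite path $W$ with period
$(-5,1)$. Fix a large integer $j$, and consider the part of $W$ from
$(4,-1)$ to $(-1,-1)+j(-5,1)$. It has $6j+5$ edges and is invariant under
the half-turn of $\LL$ that interchanges its ends. By repeated rotations
through $120^\circ$ about the ends, it generates a subdivided copy
$\LL_j$ of $\LL$ inside $\LL$. We refer to the subdivided edges as
\emph{wires} and to their ends as \emph{junctions}.

Let $F$ be a finite union of wires with no vertex of degree one. We first
place tiles along both sides of each wire of $F$. For a tile $X$ in the
first part of Table~\ref{tile-tab}, write $X_i=X+i(-5,1)$. The tiles
$A,\dots,E$ together contain each value $\xi=0,\dots,25$ once, so their
translates partition the strip $0\le\xi\le25$. The marked values are
\[
2,\ 5,\ 9,\ 11,\ 14,\ 16,\ 20,\ 23,
\]
and all other vertices of the strip are covered. Every neighbor of a
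marked vertex is an unmarked vertex of the strip. So are the neighbors of
$W$ on this side, which have the values $0$, $1$, and $3$. We transport
this pattern to both sides of all wires by rotations and translations.

\begin{table}
\caption{The tiles. Vertices are listed in order along each tile, and a
star denotes a mark. For a ring, the root comes first and bars separate
the triples.}\label{tile-tab}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}
\hline
\multicolumn{2}{|c|}{Along a wire}\\ \hline
$A$&$(0,0)(1,0)(2,0)^*$\\
$B$&$(3,0)(4,0)(5,0)^*$\\
$C$&$(9,0)^*(10,0)(10,1)$\\
$D$&$(10,2)^*(10,3)(9,3)$\\
$E$&$(6,0)(7,0)\mid(8,0)(8,1)(9,1)^*\mid(9,2)(8,2)(8,3)^*\mid$\\
&$\quad(7,3)(6,3)(6,2)^*\mid(7,2)(7,1)(6,1)^*$\\ \hline
\multicolumn{2}{|c|}{In both kinds of corner}\\ \hline
&$A_i\ (i\ge0)$;\quad $B_i\ (i\ge1)$;\quad $C_i,D_i,E_i\ (i\ge2)$\\
$R_1$&$(1,1)(2,1)\mid(3,1)(3,2)(4,2)^*\mid(4,3)(3,3)(3,4)^*\mid$\\
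&$\quad(2,4)(1,4)(1,3)^*\mid(2,3)(2,2)(1,2)^*$\\ \hline
\multicolumn{2}{|c|}{In a narrow corner}\\ \hline
&$\alpha A_i,\alpha B_i,\alpha C_i\ (i\le0)$;\quad
 $\alpha D_i,\alpha E_i\ (i\le-1)$\\
$R_2$&$(6,3)(7,3)\mid(7,4)(6,4)(6,5)^*\mid(5,5)(5,6)(4,6)^*\mid$\\
&$\quad(3,6)(3,5)(4,5)^*\mid(4,4)(5,4)(5,3)^*$\\
$R_3$&$(3,7)(4,7)\mid(5,7)(5,8)(4,8)\mid(4,9)(3,9)(2,9)\mid$\\
&$\quad(1,9)(0,9)(0,8)\mid(1,8)(2,8)(3,8)$\\
&$(2,5)(1,5)(1,6)$;\quad$(2,6)(2,7)(1,7)$;\quad$(-1,6)(0,6)(0,7)$\\
&$(5,9)(6,9)(6,8)$;\quad$(-11,8)(-10,8)(-10,9)$\\ \hline
\multicolumn{2}{|c|}{In a wide corner}\\ \hline
&$\beta A_i\ (i\le0)$;\quad
 $\beta B_i,\beta C_i,\beta D_i,\beta E_i\ (i\le1)$\\
$R_4$&$(5,-1)(4,-1)\mid(4,-2)^*(5,-2)(6,-2)\mid$\\
&$\quad(6,-1)(7,-1)(8,-1)\mid(9,-1)(9,0)(8,0)\mid(7,0)(6,0)(5,0)$\\
$R_5$&$(5,2)(5,1)\mid(6,1)(7,1)(8,1)\mid(9,1)(9,2)(10,2)\mid$\\
&$\quad(10,3)(9,3)(8,3)\mid(8,2)(7,2)(6,2)$\\
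$R_6$&$(4,4)(4,5)\mid(5,5)(6,5)(7,5)\mid(8,5)(9,5)(10,5)\mid$\\
&$\quad(10,4)(9,4)(8,4)\mid(7,4)(6,4)(5,4)$\\
&$(3,0)(4,0)(4,1)^*$;\quad$(1,-1)(2,-1)(3,-1)^*$\\
&$(5,3)(6,3)(7,3)$;\quad$(1,5)(2,5)(3,5)$\\ \hline
\end{tabular}
\end{table}

The pattern must be modified near the junctions. Consecutive wires at a
junction enclose either a \emph{narrow corner} of $120^\circ$ or a
\emph{wide corner} of $240^\circ$. The maps
\begin{align*}
\alpha(x,y)&=(3+\lceil\xi/2\rceil-4y,\ \lfloor\xi/2\rfloor-2y),\\
\beta(x,y)&=(2+\lfloor\xi/2\rfloor-y,\ -3-\lceil\xi/2\rceil+3y)
\end{align*}
are rotations of $\LL$ through $60^\circ$ and $-60^\circ$. Up to rotation
and translation, a narrow corner has its junction at $(4,-1)$ and is
bounded by $W\cap\{y\ge-1\}$ and $\alpha(W\cap\{y\le-1\})$. A wide corner
has its junction at $(-1,0)$ and is bounded by $W\cap\{y\ge0\}$ and
$\beta(W\cap\{y\le0\})$.

\begin{lemma}\label{corner-lem}
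In either kind of corner, the tiles in Table~\ref{tile-tab} are disjoint.
They cover all neighbors of marked vertices and all vertices of the
corner adjacent to the two wires. After adding some unmarked horizontal
triples, the vertices of a narrow corner lying in no tile are given by
\begin{equation}\label{narrow-eq}
y\ge10,\qquad 26-5y\le x\le
\begin{cases}2y-10&\text{if $y$ is even},\\
2y-9&\text{if $y$ is odd}.\end{cases}
\end{equation}
The vertices of a wide corner lying in no tile are given by
\begin{equation}\label{wide-eq}
x>\begin{cases}25-5y&\text{if }y\ge6,\\ 10&\text{if }2\le y\le5,\\
9&\text{if }y=1,\\ 9+\lfloor-y/3\rfloor&\text{if }y\le0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Away from the junction the tiles follow the periodic pattern, so this is
a finite check. The rotated tiles nearest to the junction are
\begin{align*}
\alpha A_0&=(3,0)(4,0)(4,1)^*,&\alpha B_0&=(5,1)(5,2)(6,2)^*,\\
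\alpha A_{-1}&=(7,2)(8,2)(8,3)^*,&\alpha C_0&=(8,4)^*(8,5)(7,5),\\
\beta A_0&=(2,-3)(2,-4)(3,-4)^*,&\beta B_1&=(2,-2)(3,-2)(3,-3)^*,
\end{align*}
together with $\beta E_1$, which occupies the columns $[7,9]$, $[4,9]$,
and $[4,8]$ of the rows $-2$, $-3$, and $-4$.

In the narrow corner, rows $0$ to $5$ are filled. What is left of rows
$6$ to $9$ is
\begin{gather*}
[-4,-2],\qquad[-9,-1],\qquad[-14,-12]\cup[-9,-1],\\
[-19,-11]\cup[-9,-1]\cup[7,9],
\end{gather*}
respectively. We divide these intervals into triples. The higher rows
meet only the two strips, which gives \eqref{narrow-eq}. Reading the
table row by row gives \eqref{wide-eq} in the same way.

Consider the marked vertices of the retained periodic tiles. Their
neighbors outside these tiles are $(1,1)$, $(2,1)$, and $(1,4)$ in both
corners; also $(3,1)$, $(6,3)$, $(7,3)$, and $(7,4)$ in the narrow one;
and also $(3,0)$, $(5,-2)$, and $(6,-2)$ in the wide one. For the marked
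vertices of the other tiles, the neighbors outside their own tile are as
follows.
\begin{itemize}
\item For $R_1$: $(0,2)$, $(0,3)$, $(4,4)$, and $(5,2)$.
\item For $R_2$: $(4,3)$, $(4,7)$, and $(7,5)$.
\item For $R_4$: $(3,-2)$.
\item For the two marked triples in the wide corner: $(3,1)$, $(5,1)$,
$(3,0)$, and $(4,-1)$.
\end{itemize}
All these vertices are covered. Finally, the only neighbor of a wire
outside the retained periodic tiles is $(1,-1)$ in the wide corner, and
it is covered as well.
\end{proof}

The conditions for admissibility are now met, and it remains to
partition the other vertices into tiles without marks.

\begin{lemma}\label{rows-lem}
The union of two intervals in adjacent rows of $\LL$ with at least $30$
columns in common can be partitioned into tiles.
\end{lemma}

\begin{proof}
Let $c$ be the first common column. Remove horizontal triples from the
interval that starts earlier until it starts in column $c-1$, $c$, or
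$c+1$. Suppose that the two starting columns are now different, say
$d-1$ and $d$. Removing one more triple from each row if necessary, we
may assume that the rows are joined by an edge in column $d$. Remove the
triple formed by the three remaining vertices in columns $d-1$ and $d$.
Both intervals now start in the same column, which is at most $c+5$.
Doing the same on the right leaves a rectangle of width at least $20$.

Seven consecutive columns form a ring if the rows are joined in the first
of them. This can always be arranged by first removing three columns as
two triples. So within the first $20$ columns we can remove zero, one, or
two rings, making the remaining width divisible by three. Horizontal
triples fill the rest.
\end{proof}

\begin{proposition}\label{exist-prop}
The following holds for every sufficiently large $j$. Let $r,s,t\ge j$,
and let $F$ be a union of wires of $\LL_j$, with no vertex of degree one,
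lying in $G_{r,s,t}$ at distance at least $j$ from its boundary. Then
$V(G_{r,s,t})\setminus V(F)$ has an admissible partition.
\end{proposition}

\begin{proof}
Note that $F$ is an induced subgraph. Place tiles along the wires and in
the corners as above, and let $\Gamma$ be the set of remaining vertices.
A \emph{run} is a maximal horizontal interval in $\Gamma$.

We first determine the short runs. Given any bound, if $j$ is large
enough, then a run shorter than this bound is a run of a rotated copy of
one of three regions: $\{\xi\ge26\}$, \eqref{narrow-eq}, or
\eqref{wide-eq}. Undoing the rotation turns it into a maximal segment of
a horizontal line, of a zigzag line going alternately up and right, or of
a zigzag line going alternately up and left.

In the first two regions, the rows grow as $y$ increases, and the end
vertices of each row have their vertical edges going up. Hence zigzag
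lines of both kinds stay in the region when followed upward. In
\eqref{wide-eq}, the bound on $x$ increases with $y$ only from row $1$ to
row $2$, and $(10,1)$ has no edge going up. So lines going up and right
stay in the region. A line of the other kind stays in the region if we
follow it upward from a row $y\ge6$. It also stays there if we follow it
downward from a row $y\le5$, because the vertices $(10+i,-2-3i)$ have no
edges going down.

Thus the only finite maximal segments are the rows of \eqref{narrow-eq}.
These are nested and have lengths $35,43,49,57,\dots$. In every narrow
corner where they are horizontal, tile the first ten of them in pairs by
Lemma~\ref{rows-lem}, and remove them from $\Gamma$.

Now every run has at least $90$ consecutive columns in common with a run
in an adjacent row. For the remaining rows of \eqref{narrow-eq} this is
clear. All other runs are as long as we wish. No wire is horizontal, so
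such a run comes close to $F$ only near its own ends and near junctions,
and the junctions are far apart. Elsewhere, at least one of the two
adjacent rows lies in $\Gamma$.

Consider the rectangles
\[
[60m+30y,\ 60m+30y+29]\times\{y,y+1\}\qquad(m,y\in\ZZ)
\]
that are contained in $\Gamma$. They are pairwise disjoint, and each run
meets at least one of them. Cut every run into intervals, each containing
exactly one row of one such rectangle. Then apply Lemma~\ref{rows-lem} to
the two intervals belonging to each rectangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
By Theorem~\ref{planar-thm}, there is a planar graph $G_0$ with all
degrees equal to two or three such that $(\ZZ/3\ZZ)^2$ is a direct
summand of some $H_d(G_0)$. Approximating a plane drawing of $G_0$ on a
fine scale, we find a subdivision of $G_0$ in $\LL$ in which each edge
has a long horizontal stretch far from all other edges. A detour around
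one cell along such a stretch increases the length by two. Hence we may
assume that all edges of $G_0$ become paths of length $2$ modulo $3$.

Fix $j$ as in Proposition~\ref{exist-prop}, and let $F_0$ be the
corresponding union of wires in $\LL_j$. Each wire has length $6j+5$, so
each edge of $G_0$ is now a path of length $1$ modulo $3$. By
Lemma~\ref{split-lem}, the group $(\ZZ/3\ZZ)^2$ is a direct summand of a
homology group of $\M(F_0)$.

There is a constant $c>0$ such that, for large $n$ and $r,s,t\ge n$, we
can place $N\ge cn^2$ disjoint translates of $F_0$ in $\LL_j$, all inside
$G_{r,s,t}$ and at distance at least $j$ from its boundary. Let $F$ be
their union. By the K\"unneth formula, $(\ZZ/3\ZZ)^{2^N}$ is a direct
summand of a homology group of $\M(F)$. Propositions~\ref{exist-prop} and
\ref{tile-prop} complete the proof.
\end{proof}

\section{Remarks and open problems}\label{further-sec}

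Our method says nothing about the prime $2$, which has to be inverted in
Lemma~\ref{two-lem}. We do not know whether the matching complex of a
planar graph can have $2$-torsion.

The restriction to the prime $3$ in Theorem~\ref{main-thm} comes only
from Theorem~\ref{bouc-thm}. Let $p$ be an odd prime, and suppose that
whenever a subgraph of $\LL$ is partitioned into triples, the product of
their cycles is nonzero in homology modulo $p$. Then the same proof gives
$p$-torsion for all large honeycombs.

The honeycombs in our proof are very large, and we have not tried to find
the smallest one with torsion. The tiles in Table~\ref{tile-tab} are also
specific to the hexagonal lattice, so the corresponding question for
rectangular grid graphs is not settled here.

\begin{thebibliography}{99}

\bibitem{Adam} M. Adamaszek, Splittings of independence complexes and the
powers of cycles, \emph{J. Combin. Theory Ser. A} \textbf{119} (2012).

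\bibitem{Special} M. Adamaszek, Special cycles in independence complexes
and superfrustration in some lattices, \emph{Topology Appl.}
\textbf{160} (2013).

\bibitem{Barmak} J. A. Barmak, Star clusters in independence complexes of
graphs, \emph{Adv. Math.} \textbf{241} (2013).

\bibitem{BJV} M. Bayer, M. Jeli\'c Milutinovi\'c, and J. Vega, Matching
complexes of outerplanar graphs, arXiv:2411.04601.

\bibitem{Bouc} S. Bouc, Homologie de certains ensembles de
$2$-sous-groupes des groupes sym\'etriques, \emph{J. Algebra}
\textbf{150} (1992).

\bibitem{Csorba} P. Csorba, Subdivision yields Alexander duality on
independence complexes, \emph{Electron. J. Combin.} \textbf{16} (2009).

\bibitem{JJMV} M. Jeli\'c Milutinovi\'c, H. Jenne, A. McDonough, and
J. Vega, Matching complexes of trees and applications of the matching
tree algorithm, arXiv:1905.10560.

\bibitem{Five} J. Jonsson, Five-torsion in the homology of the matching
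complex on $14$ vertices, \emph{J. Algebraic Combin.} \textbf{29} (2009).

\bibitem{Cycles} J. Jonsson, Certain homology cycles of the independence
complex of grids, \emph{Discrete Comput. Geom.} \textbf{43} (2010).

\bibitem{Kozlov} D. N. Kozlov, Complexes of directed trees,
\emph{J. Combin. Theory Ser. A} \textbf{88} (1999).

\bibitem{MT} M. Marietti and D. Testa, A uniform approach to complexes
arising from forests, \emph{Electron. J. Combin.} \textbf{15} (2008).

\bibitem{Mats1} T. Matsushita, Matching complexes of small grids,
\emph{Electron. J. Combin.} \textbf{26} (2019).

\bibitem{Mats2} T. Matsushita, Matching complexes of polygonal line
tilings, arXiv:1910.00186.

\bibitem{ShWa} J. Shareshian and M. L. Wachs, Torsion in the matching
complex and chessboard complex, \emph{Adv. Math.} \textbf{212} (2007).

\bibitem{Skw} J. Skwarski, \emph{Operacje grafowe i topologia
kompleks\'ow zbior\'ow niezale\.znych}, Master's thesis, University of
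Warsaw, 2010.

\end{thebibliography}

\end{document}
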